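\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Optimal convex delayed feedback]{Optimal convex delayed feedback for cycles of nonlinear discrete systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dmitrishin, Stokolos, Skrynnik and Franzheva proposed to stabilize $T$-cycles by a convex combination of nonlinear and semilinear delayed feedback, and asked for the nonnegative coefficients that need the least depth $N$ of prehistory. We solve this problem for real multipliers, for all $T\ge3$ and all $N$. The interval $[-\hat\mu,1)$ of multipliers can be stabilized if and only if $\hat\mu$ is less than an explicit product of cotangents. The optimal coefficients are also explicit, and they use no delayed values of the map. As $N\to\infty$, the range exceeds that of the known nonlinear control by the factor $\sec^{2T}(\pi/T)$, which is $64$ for $T=3$. For complex multipliers in a disc, and in a family of related regions, we obtain two-sided bounds that are asymptotically sharp.
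\end{abstract}

\maketitle

\section{Introduction}

A chaotic attractor typically contains unstable cycles of many periods, and a standard way to suppress chaos is to make one of them attracting \cite{OGY}. Delayed feedback \cite{Py} does this without knowing where the cycle is. Its cost is memory: larger multipliers require a longer prehistory.

Nonlinear feedback averages past values of the map. It was introduced with one delay in \cite{VL}, and its optimal coefficients for cycles of length $T=1,2$ are given in \cite{DHKKS}. Coefficients for longer cycles, related to the polynomials of Suffridge \cite{Su}, are studied in \cite{DST,DSST}. The semilinear feedback of Morg\"ul \cite{Mo1,Mo2} averages the current value of the map with one past state. For $T\ge3$ it reaches only a bounded interval of multipliers.

Dmitrishin, Stokolos, Skrynnik and Franzheva \cite{DSSF} joined the two schemes in a convex combination of depth $N$. They derived its characteristic polynomial, posed the problem of choosing nonnegative coefficients with the least $N$, and gave a design for $T=1$. For $T\ge3$, a family of controls with $N=2$ was optimized numerically in \cite{DFS}. Coefficients for general $N$ were suggested, with conjectures about them, in \cite{DISS}. In these works the nonlinear part is fixed first and the semilinear part is adjusted to it. We know of no published optimality result for the combined scheme with $T\ge3$ and $N\ge2$.

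The purpose of this paper is to optimize over all the coefficients at once. Theorem \ref{th1} shows that, for $T\ge3$, the interval $[-\hat\mu,1)$ can be stabilized with depth $N$ exactly when $\hat\mu$ is less than
\begin{equation}\label{main}
\mu_{N,T}=\left[\Big(\frac{T}{NT-2}\Big)^{\nu}\ \prod_{k=1}^{\lfloor N/2\rfloor}\cot^2\frac{\pi\big((2k-1)T-2\big)}{2(NT-2)}\right]^T,
\end{equation}
where $\nu=0$ for even $N$ and $\nu=1$ for odd $N$. The optimal control averages past states only, and any fixed positive weight on a delayed value of the map strictly lowers the attainable range. Theorem \ref{th2} treats complex multipliers. In particular, it gives the radius of the largest disc $|\mu+R|\le R$ that can be stabilized, for every $T\ge2$, with relative error $O(N^{-1}\log N)$.

The main difficulty is the upper bound. The numerator and the denominator of a rational function vary together, and this function need not be univalent or typically real. With each numerator we associate the solution of a boundary value problem in a half-strip. A count of zeros shows that this solution bounds the range for every denominator, and an integral formula shows that it is largest for the constant numerator.

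\section{Review and preliminary results}

Consider the system
\[
x_{n+1}=f(x_n),\qquad x_n\in\mathbb R^m,
\]
where $f$ is continuously differentiable and maps a convex set into itself. The multipliers $\mu_1,\dots,\mu_m$ of a $T$-cycle are the eigenvalues of the derivative of the $T$-th iterate of $f$ at a point of the cycle. All that is known about them is a set $M$ in which they lie. We write $D$ for the open unit disc.

\subsection{Combined control}

The closed system of \cite{DSSF} is
\begin{equation}\label{sys}
x_{n+1}=(1-\gamma)\sum_{j=1}^N a_jf(x_{n-jT+T})+\gamma\sum_{j=1}^N b_jx_{n-jT+1}.
\end{equation}
As in \cite[Section 3.1]{DSSF}, we require
\[
0\le\gamma<1,\qquad a_j\ge0,\quad b_j\ge0,\qquad \sum a_j=\sum b_j=1,
\]
and call such a control \emph{admissible of depth} $N$. It preserves the $T$-cycles and the invariant convex set. Put
\[
q(z)=\sum_{j=1}^Na_jz^{j-1},\qquad p(z)=\sum_{j=1}^Nb_jz^j,\qquad r(z)=\frac{1-\gamma p(z)}{1-\gamma}.
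\]
By \cite[formula (18)]{DSSF}, the nonzero characteristic roots of the cycle of \eqref{sys} are the reciprocals of the zeros of $\prod_{j=1}^m\big(r(z)^T-\mu_jzq(z)^T\big)$. We say that the control \emph{covers} a number $\mu$ if
\begin{equation}\label{cover}
r(z)^T-\mu zq(z)^T\ne0\qquad\text{for all } z\in\overline D.
\end{equation}
It covers a set if it covers each of its points. If $M$ is covered, then every $T$-cycle with multipliers in $M$ is locally asymptotically stable. This is the criterion of Solyanik used in \cite[Lemma 3]{DSSF}. We need the following standard form of it.

\begin{lemma}\label{l1}
For an admissible control, $r$ has no zeros in $\overline D$ and the disc $D$ is covered. A set $M$ that is star-shaped about $0$ and symmetric about the real axis is covered if and only if $r(e^{it})^T\ne\mu e^{it}q(e^{it})^T$ for all $\mu\in M$ and $t\in[0,\pi]$.
\end{lemma}

\begin{proof}
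On $\overline D$ we have $|r|\ge1$ and $|q|\le1$, which gives the first assertion. The stated condition is clearly necessary. If it holds, then by symmetry the polynomial \eqref{cover} has no zeros on the unit circle for $\mu\in M$. Its number of zeros in $D$ is therefore constant along the segment from $0$ to $\mu$, and at $0$ this number is zero.
\end{proof}

\subsection{Nonlinear control}

For $\gamma=0$, the design in \cite[Section 2.2]{DSSF} starts from a polynomial with equally spaced zeros on an arc of the unit circle and multiplies its coefficients by linear weights. To describe its range, let $0<|d|<1/2$ and set
\begin{equation}\label{not}
L=N-2d,\quad \ell=\lfloor N/2\rfloor,\quad \nu=N-2\ell,\quad \psi_k=\frac{\pi(2k-1-2d)}{L},
\end{equation}
\[
\Lambda_N(d)=L^{-\nu}\prod_{k=1}^{\ell}\cot^2\frac{\psi_k}2 .
\]
The range stated there for the interval $(-\hat\mu,1)$, $T\ge3$, is $\hat\mu=\Lambda_{N-1}(-1/T)^{-T}$. For the disc $|\mu+R|<R$, $T\ge2$, it is $2R=\Lambda_{N-1}(-1/(2T))^{-T}$. In the same notation, $\mu_{N,T}=\Lambda_N(1/T)^T$.

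\subsection{Semilinear control}

For $N=1$, system \eqref{sys} is the scheme of Morg\"ul. If $T=1$ or $2$, it covers any given interval $[-\hat\mu,1)$ when $\gamma$ is close to $1$. If $T\ge3$, its best interval is $\big(-(T/(T-2))^T,1\big)$; see \cite[Section 2.3]{DSSF}. So for real multipliers the question of least depth arises only for $T\ge3$.

\section{Optimal control for real multipliers}

\subsection{Formulation of the problem}

Given $T\ge3$ and $N\ge1$, we look for all $\hat\mu>0$ such that some admissible control of depth $N$ covers $[-\hat\mu,1)$.

The auxiliary results are proved for an arbitrary $d\in(0,1/2)$, with the notation \eqref{not}. The interval corresponds to $d=1/T$, and other values are used in Section 4. Let $\mathcal T_N$ be the real span of the functions $\cos(N/2-j)t$, $0\le j\le N$. Equivalently,
\[
\mathcal T_N=\{\cos^\nu(t/2)\,\Pi(\cos t):\ \Pi\text{ is a real polynomial},\ \deg\Pi\le\ell\}.
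\]
A nonzero element of $\mathcal T_N$ has at most $\ell$ zeros in $[0,\pi)$.

\subsection{Construction of the comparison function}

Let $q(z)=\sum_{j=0}^Nq_jz^j$, where $q_j\ge0$ and $q(1)=1$. Define the entire function
\[
C_q(t)=\sum_{j=0}^Nq_j\cos\big((L/2-j)t+\pi d\big).
\]
For real $t$,
\begin{equation}\label{Cre}
C_q(t)=\re\big(e^{-iNt/2}e^{-id(\pi-t)}q(e^{it})\big).
\end{equation}
We want a positive factor that turns $C_q$ into an element of $\mathcal T_N$. We obtain it by the classical device of recovering an analytic function from its argument on the boundary. For real $u$,
\[
2C_q(iu)=e^{i\pi d}e^{-Lu/2}q(e^u)+e^{-i\pi d}e^{Lu/2}q(e^{-u}).
\]
Hence $\arg C_q(iu)=-\beta_q(u)$, where
\begin{equation}\label{beta}
\begin{gathered}
\beta_q(u)=\arctan\big(\tan\pi d\,\tanh\tau_q(u)\big),\\
\tau_q(u)=\frac12\Big(Lu-\log\frac{q(e^u)}{q(e^{-u})}\Big).
\end{gathered}
\end{equation}
The function $\beta_q$ is smooth and odd, and $|\beta_q|<\pi d$. Let $j_0$ and $j_1$ be the least and the greatest exponent in $q$. Then $\tau_q'$ is bounded, and $2\tau_q(u)=(L-j_0-j_1)u+O(1)$ as $u\to+\infty$. The slope is nonzero because $L$ is not an integer. Thus $\beta_q'$ is bounded and decays exponentially. For $0\le t\le\pi$ put
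\begin{equation}\label{phi}
\phi_q(t)=\frac{e^{g(t)}}{\cos\pi d},\qquad g(t)=\frac1\pi\int_0^\infty\beta_q'(u)\log\frac{\cosh u-\cos t}{\cosh u-1}\,du .
\end{equation}
This function is positive and continuous, and $\phi_q(0)=\sec\pi d$. For $q\equiv1$ we write simply $\beta$ and $\phi$.

\begin{lemma}\label{l2}
{\rm(a)} $\phi_qC_q\in\mathcal T_N$.

{\rm(b)} If $q\not\equiv1$, then $\phi_q(t)<\phi(t)$ for $0<t\le\pi$.
\end{lemma}

\begin{proof}
(a) The map $x=\cos t$ takes the half-strip $S=\{0\le\re t\le\pi,\ \im t\ge0\}$ homeomorphically onto the closed lower half-plane, and is conformal inside. Extend $g$ to $S$ by \eqref{phi}, with $0\le\arg(\cosh u-\cos t)\le\pi$. The kernel has only logarithmic singularities, so $g$ is continuous on $S$ and holomorphic inside. The same holds for $V(t)=C_q(t)/\cos^\nu(t/2)$, because $C_q(\pi)=0$ for odd $N$.

On $[0,\pi]$, both $g$ and $V$ are real. They are also real on the side $t=\pi+iv$, since there $C_q$ is real for even $N$, while $C_q$ and $\cos(t/2)$ are purely imaginary for odd $N$. On the side $t=iv$,
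\[
\im g(iv)=\int_0^v\beta_q'(u)\,du=\beta_q(v)=-\arg V(iv).
\]
So $e^gV$ is real on the whole boundary of $S$. By the reflection principle, $e^{g(t)}V(t)=\Pi(\cos t)$, where $\Pi$ is entire and real on the real axis.

It remains to bound the growth of $\Pi$. Put $z=e^{it}$, so that $0<|z|\le1$. Since $\beta_q'$ is even and
\[
2z(\cos t-\cosh u)=(1-ze^u)(1-ze^{-u}),
\]
we have
\[
\re g(t)=\frac{\beta_q(+\infty)}{\pi}\im t+\frac1\pi\int_{-\infty}^\infty\beta_q'(u)\log|1-ze^u|\,du+\mathrm{const}.
\]
The integral is bounded uniformly in $z$. Indeed,
\[
\big|\log|1-ze^u|\big|\le\log(1+e^u)+\log^+\frac1{\big|1-|z|e^u\big|},
\]
and the last term has a finite integral over $\mathbb R$ that does not depend on $z$. As $\im t\to\infty$ we have $|x|\asymp e^{\im t}$, so $|e^g|=O(|x|^d)$. Also $|V|=O(|x|^{\ell+d})$, because $|L/2-j|\le N/2+d$. Thus $\Pi(x)=O(|x|^{\ell+2d})$. Since $2d<1$, the function $\Pi$ is a polynomial of degree at most $\ell$.

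(b) Integration by parts gives
\[
g(t)=\frac1\pi\int_0^\infty\beta_q(u)\Big(\frac{\sinh u}{\cosh u-1}-\frac{\sinh u}{\cosh u-\cos t}\Big)du .
\]
The boundary terms vanish because $\beta_q$ is bounded and is $O(u)$ at zero. The kernel is positive for $0<t\le\pi$. If $q\not\equiv1$, then $q(e^u)>q(e^{-u})$ for $u>0$, so $\beta_q(u)<\beta(u)$ by \eqref{beta}.
\end{proof}

The largest comparison function $\phi$ can be written explicitly. Put
\[
\Theta(t)=\frac{Lt}2+\pi d,\qquad \xi(t)=\cos^\nu\frac t2\ \prod_{k=1}^\ell\frac{\cos t-\cos\psi_k}{1-\cos\psi_k},\qquad\Lambda=\Lambda_N(d).
\]

\begin{lemma}\label{l3}
{\rm(a)} $\phi\cos\Theta=\xi$ on $[0,\pi]$, and $\phi(\pi)=\Lambda$.

{\rm(b)} For $0<t<\pi$,
\[
0<\frac{\phi'(t)}{\phi(t)}\le\min\Big\{\frac L2\tan\pi d,\ d\cot\frac t2\Big\}.
\]

{\rm(c)} For $0\le t\le\pi$,
\[
\Lambda\sin^{2d}\frac t2\le\phi(t)\le\Lambda\Big(\sin^2\frac t2+L^{-2}\cos^2\frac t2\Big)^d .
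\]

{\rm(d)} For some $\delta$ with $|\delta|\le L^{-2}$,
\[
\Lambda=\frac{\Gamma(1/2-d)^2}{\pi}\Big(\frac L\pi\Big)^{2d}e^{\delta}.
\]
\end{lemma}

\begin{proof}
(a) For $q\equiv1$ we have $C_q=\cos\Theta$. Both $\phi\cos\Theta$ and $\xi$ lie in $\mathcal T_N$, equal $1$ at $t=0$, and vanish at $\psi_1,\dots,\psi_\ell\in(0,\pi)$. Hence they coincide. As $t\to\pi$, the ratio $\cos^\nu(t/2)/|\cos\Theta|$ tends to $L^{-\nu}$, which gives $\phi(\pi)=\Lambda$.

For the other parts we use three classical integrals \cite{GR}, the last of which is due to Malmsten (see \cite{Bl}). If $|\omega|<\pi$ and $k_\omega(v)=\sin\omega/(\cosh v+\cos\omega)$, then
\[
\int_0^\infty k_\omega\,dv=\omega,\qquad\int_0^\infty v^2k_\omega\,dv=\frac{\omega(\pi^2-\omega^2)}3,
\]
\[
\int_0^\infty k_\omega\log v\,dv=\pi\log\frac{(2\pi)^{\omega/\pi}\,\Gamma(\frac12+\frac\omega{2\pi})}{\Gamma(\frac12-\frac\omega{2\pi})}.
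\]
By \eqref{beta}, $\beta'(u)=\frac L2k_{2\pi d}(Lu)$. So $dP=\beta'(u)\,du/(\pi d)$ is a probability measure on $(0,\infty)$, and
\begin{equation}\label{mom}
\int u^2\,dP\le\frac{\pi^2}{3L^2},\qquad 2d\int\log\frac u2\,dP=\log\Big[\Big(\frac\pi L\Big)^{2d}\frac{\Gamma(\frac12+d)}{\Gamma(\frac12-d)}\Big].
\end{equation}

(b) Differentiation of \eqref{phi} gives
\[
\frac{\phi'(t)}{\phi(t)}=\frac1\pi\int_0^\infty\beta'(u)\,k_{\pi-t}(u)\,du>0.
\]
The first bound follows from $\beta'\le\beta'(0)=\frac L2\tan\pi d$ and $\int k_{\pi-t}\le\pi$. The second follows from $k_{\pi-t}\le\cot(t/2)$ and $\int\beta'=\pi d$.

(c) Subtracting the values of $g$ at $t$ and at $\pi$, we get
\begin{equation}\label{ratio}
\log\frac{\phi(t)}\Lambda=d\int\log\Big(\sin^2\frac t2+\tanh^2\frac u2\,\cos^2\frac t2\Big)dP(u).
\end{equation}
The lower bound is immediate. The upper bound follows from Jensen's inequality, since $\int\tanh^2(u/2)\,dP\le\pi^2/(12L^2)<L^{-2}$.

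(d) At $t=0$, formula \eqref{ratio} reads $\log\Lambda=\log\sec\pi d-2d\int\log\tanh(u/2)\,dP$. Now use \eqref{mom}, the inequality $0\le\log(y/\tanh y)\le y^2/3$, and the identity $\pi\sec\pi d=\Gamma(\frac12+d)\Gamma(\frac12-d)$.
\end{proof}

\subsection{Geometric obstruction to stabilization}

The next lemma produces an uncovered multiplier for every choice of the semilinear part.

\begin{lemma}\label{l4}
Let $q$ be as in Section 3.2. Let $r$ be a real polynomial of degree at most $N$, with $r(1)=1$ and without zeros in $\overline D$. Then there are $t\in[0,\pi]$ and $\lambda\in(0,\phi_q(t)]$ such that
\[
r(e^{it})=\lambda e^{-id(\pi-t)}q(e^{it}).
\]
Consequently, for every $T$, condition \eqref{cover} fails for
\begin{equation}\label{bad}
\mu=\lambda^Te^{-i(t+Td(\pi-t))}.
\end{equation}
\end{lemma}

\begin{proof}
The function
\[
E(t,\lambda)=r(e^{it})-\lambda e^{-id(\pi-t)}q(e^{it})
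\]
does not vanish for $\lambda=0$. Suppose that it has no zeros in the set $\{0\le t\le\pi,\ 0\le\lambda\le\phi_q(t)\}$. This set is homeomorphic to a rectangle, so $E$ has a continuous argument on it with $\arg E(0,0)=0$. We follow this argument along three sides.

On the side $\lambda=0$ we obtain $\arg E(\pi,0)=0$, because $r$ has a logarithm in $\overline D$ that is real on $[-1,1]$. On the side $t=\pi$ the function $E$ is real, so $\arg E(\pi,\phi_q(\pi))=0$. On the side $t=0$, the point $E=1-\lambda e^{-i\pi d}$ moves along the segment from $1$ to $i\tan\pi d$, so $\arg E(0,\phi_q(0))=\pi/2$.

Thus $Z(t)=e^{-iNt/2}E(t,\phi_q(t))$ does not vanish, and its argument changes from $\pi/2$ at $t=0$ to $-N\pi/2$ at $t=\pi$. On $[0,\pi)$ this argument takes each of the values $\pi/2-k\pi$, $k=0,\dots,\ell$. So $\re Z$ has at least $\ell+1$ zeros in $[0,\pi)$. On the other hand, by \eqref{Cre} and Lemma \ref{l2}(a),
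\[
\re Z(t)=\re\big(e^{-iNt/2}r(e^{it})\big)-\phi_q(t)C_q(t)
\]
belongs to $\mathcal T_N$. Hence $\re Z\equiv0$. Then $\arg Z$ is constant, which is a contradiction.
\end{proof}

\subsection{The design of the extremal control}

We take $q\equiv1$ and apply the recipe of Section 2.2, which goes back to \cite{Su}, to the denominator $r$. For $d=1/T$ this amounts to replacing $(N-1,T)$ by $(N,-T)$ in the formulas of \cite{DSSF}. Let
\[
\eta(z)=(1+z)^\nu\prod_{k=1}^\ell(1-2z\cos\psi_k+z^2),\qquad
\eta(z)-\frac{z\eta'(z)}{N-d}=1-\sum_{j=1}^Nc_jz^j,
\]
and put
\begin{equation}\label{design}
a_1=1,\quad a_2=\dots=a_N=0,\qquad\gamma^*=\sum_{j=1}^Nc_j,\qquad b_j=\frac{c_j}{\gamma^*}.
\end{equation}

\begin{lemma}\label{l5}
{\rm(a)} Let $h=\pi/L$. Then $c_N=d/(N-d)$ and
\begin{equation}\label{cj}
c_j=\Big(1-\frac j{N-d}\Big)\frac{\sin2dh}{\sin jh}\prod_{k=1}^{j-1}\frac{\sin(k-2d)h}{\sin kh},\qquad1\le j\le N-1.
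\end{equation}
All $c_j$ are positive and $\gamma^*<1$. So the control \eqref{design} is admissible for $0\le\gamma\le\gamma^*$.

{\rm(b)} Let $r_*$ be the polynomial $r$ for $\gamma=\gamma^*$, and let $\kappa=\phi'/(L\phi)$. For $0\le t\le\pi$,
\begin{equation}\label{w}
e^{id(\pi-t)}r_*(e^{it})=\phi(t)w(t),\qquad w=1+i\kappa\,(1+e^{2i\Theta}).
\end{equation}
Here $w(\pi)=1$, $w\neq0$, and the argument $\chi$ of $w$ satisfies
\begin{equation}\label{chi}
0\le\chi<2\pi d,\qquad\log^2|w|\le2\kappa\chi .
\end{equation}
\end{lemma}

\begin{proof}
(a) Since $\psi_k=\pi+(2k-N-1)h$, we have
\[
\eta(z)=\prod_{k=1}^N\big(1+ze^{i(N+1-2k)h}\big)=\sum_{j=0}^N\eta_jz^j,\qquad\eta_0=\eta_N=1 .
\]
For $1\le j\le N-1$, the Gauss binomial formula gives
\[
\eta_j=\prod_{k=1}^j\frac{\sin(N+1-k)h}{\sin kh}=\prod_{k=1}^j\frac{\sin(k-1-2d)h}{\sin kh}.
\]
The formulas for $c_j=-(1-j/(N-d))\eta_j$ follow. Every angle in \eqref{cj} lies in $(0,\pi)$, because $2d<1\le j\le N-1<L$. So $c_j>0$. The polynomial $\eta$ is self-reciprocal, whence $\eta'(1)=N\eta(1)/2$ and
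\[
1-\gamma^*=\frac{L\,\eta(1)}{2(N-d)}>0 .
\]

(b) We have $r_*=2\big((N-d)\eta-z\eta'\big)/(L\eta(1))$ and $\eta(e^{it})=\eta(1)e^{iNt/2}\xi(t)$. Therefore
\[
e^{id(\pi-t)}r_*(e^{it})=e^{i\Theta}\Big(\xi+\frac{2i}L\xi'\Big).
\]
By Lemma \ref{l3}(a), $\xi=\phi\cos\Theta$ and $\phi$ is smooth on $[0,\pi]$. The right side thus equals $\phi\,(1+2i\kappa e^{i\Theta}\cos\Theta)$, which is \eqref{w}.

Lemma \ref{l3}(b) gives $\kappa(\pi)=0$ and $0\le\kappa\le\frac12\tan\pi d$. The point $w$ lies on the circle with centre $1+i\kappa$ and radius $\kappa$. Hence $w\ne0$ and $0\le\chi\le2\arctan\kappa<2\pi d$. The equation of this circle is $|w-1|^2=2\kappa\im w$, so
\[
\log^2|w|\le\frac{(|w|-1)^2}{|w|}\le\frac{|w-1|^2}{|w|}=2\kappa\sin\chi\le2\kappa\chi.\qedhere
\]
\end{proof}

\subsection{The exact range and the least depth}

\begin{theorem}\label{th1}
Let $T\ge3$, $N\ge1$ and $\hat\mu>0$.

{\rm(a)} An admissible control of depth $N$ that covers $[-\hat\mu,1)$ exists if and only if $\hat\mu<\mu_{N,T}$, where $\mu_{N,T}$ is given by \eqref{main}.

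{\rm(b)} The control \eqref{design} with $d=1/T$ and any $\gamma\in[0,\gamma^*)$ covers $(-r(-1)^T,1)$. The number $r(-1)^T$ increases to $\mu_{N,T}$ as $\gamma\to\gamma^*$.

{\rm(c)} If the coefficients $a_j$ are fixed and $a_1\ne1$, then the supremum of the attainable $\hat\mu$ over all $b_j$ and $\gamma$ is strictly less than $\mu_{N,T}$.
\end{theorem}

\begin{proof}
Take $d=1/T$. The number \eqref{bad} is then $-\lambda^T$. By Lemmas \ref{l1} and \ref{l4}, a control that covers $[-\hat\mu,1)$ satisfies $\hat\mu<\max_t\phi_q(t)^T$. By Lemma \ref{l3}, $\phi$ increases strictly from $\sec\pi d$ to $\Lambda$. By Lemma \ref{l2}(b), $\max\phi_q\le\Lambda$, and the inequality is strict if $q\not\equiv1$. This proves (c) and the necessity in (a).

The sufficiency in (a) follows from (b), which we now prove. Since $r=1+\frac\gamma{1-\gamma}(1-p)$, we have
\[
r=(1-\varepsilon)r_*+\varepsilon,\qquad\varepsilon=1-\frac{\gamma(1-\gamma^*)}{\gamma^*(1-\gamma)}\in(0,1].
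\]
As in \cite{DHKKS}, the added constant removes tangencies with the real axis. By \eqref{w},
\[
H(t):=e^{id(\pi-t)}r(e^{it})=(1-\varepsilon)\phi(t)w(t)+\varepsilon e^{id(\pi-t)} .
\]
Let $0\le t<\pi$. The first term lies in the convex sector $0\le\arg\le2\pi/T$, and the second lies in its interior. So $0<\arg H(t)<2\pi/T$, and
\[
e^{-it}r(e^{it})^T=-H(t)^T\notin(-\infty,0].
\]
At $t=\pi$ the left side equals $-r(-1)^T$, where $r(-1)=(1-\varepsilon)\Lambda+\varepsilon$. By Lemma \ref{l1}, both $(-r(-1)^T,0]$ and $[0,1)$ are covered. Finally, $\varepsilon$ decreases to $0$ as $\gamma\to\gamma^*$.
\end{proof}

Thus the least depth for $[-\hat\mu,1)$ is the least $N$ with $\mu_{N,T}>\hat\mu$. By Lemma \ref{l3}(d), for fixed $T$,
\begin{equation}\label{asym}
\mu_{N,T}=\Big(\frac{N-2/T}\pi\Big)^2\left(\frac{\Gamma(\frac12-\frac1T)^2}\pi\right)^T\big(1+O(N^{-2})\big).
\end{equation}

Beyond this threshold there is true instability: if $\hat\mu>\mu_{N,T}$, then for every admissible control some $\mu\in[-\hat\mu,0]$ gives a characteristic root of modulus greater than one. Otherwise, for $0<\rho<1$, the pair $q(\rho z)/q(\rho)$, $r(\rho z)/r(\rho)$ would satisfy \eqref{cover} on $[-\hat\mu\rho\,q(\rho)^Tr(\rho)^{-T},0]$. For $\rho$ close to $1$ this contradicts Lemma \ref{l4}.

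Lemma \ref{l4} allows $\deg q=N$ and imposes no sign condition on the coefficients of $r$. So the threshold does not change if a term $f(x_{n-NT})$ with nonnegative weight is added to \eqref{sys}, or if the $b_j$ are allowed to be negative.

\subsection{Comparison with nonlinear control}

For $q\equiv1$, the proofs of Lemma \ref{l2}(a) and Lemma \ref{l3}(a),(d) remain valid for $-1/2<d<0$, with $|d|$ in place of $d$ in the growth estimates. Hence, for $0<d<1/2$,
\begin{equation}\label{gain}
\lim_{N\to\infty}\Lambda_N(d)\Lambda_{N-1}(-d)=\frac{\Gamma(\frac12-d)^2\,\Gamma(\frac12+d)^2}{\pi^2}=\sec^2\pi d .
\end{equation}
So the ratio of $\mu_{N,T}$ to the range of the nonlinear design of Section 2.2 tends to $\sec^{2T}(\pi/T)$. This is $64$ for $T=3$ and $16$ for $T=4$. For a given large $\hat\mu$, the depth is asymptotically $8$ and $4$ times smaller, respectively.

\section{Applications to complex multipliers}

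For $0<\sigma<2$, put $\alpha_\sigma(s)=s+\sigma(\pi-s)/2$ and
\[
M_\sigma(K)=\big\{\rho e^{\pm i\alpha_\sigma(s)}:\ 0\le s\le\pi,\ 0\le\rho\le K\sin^\sigma(s/2)\big\}.
\]
This region is star-shaped about $0$ and meets the real axis in $[-K,0]$. Its nonzero points satisfy $|\arg\mu|>\sigma\pi/2$. The set $M_1(2R)$ is the disc $|\mu+R|\le R$, the closure of the set in case B of \cite{DSSF}. As $\sigma\to2$, the region shrinks to $[-K,0]$. For $\sigma<1$ it enters the right half-plane. Let $K_N$ be the supremum of those $K$ for which some admissible control of depth $N$ covers $M_\sigma(K)$.

\begin{theorem}\label{th2}
Let $T\ge1$, $0<\sigma<\min\{2,T\}$ and $d=\sigma/(2T)$.

{\rm(a)} The control \eqref{design} with $\gamma=\gamma^*$ covers $M_\sigma(K)$ whenever
\[
K<\Lambda_N(d)^T\exp\Big(-\frac{2-\sigma}{4L}\Big).
\]

{\rm(b)} If $N\ge3$ and $\sigma'=\sigma+\frac{2-\sigma}{N-1}<T$, then $K_N\le\Lambda_N\big(\sigma'/(2T)\big)^T$.

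{\rm(c)} For fixed $T$ and $\sigma$, as $N\to\infty$,
\[
K_N=\Big(\frac N\pi\Big)^\sigma\left(\frac{\Gamma(\frac12-\frac\sigma{2T})^2}\pi\right)^T\Big(1+O\Big(\frac{\log N}N\Big)\Big).
\]
\end{theorem}

\begin{proof}
(a) Suppose that $M_\sigma(K)$ is not covered. By Lemma \ref{l1} and \eqref{w}, it contains a point
\[
e^{-it}r_*(e^{it})^T=\phi(t)^T|w|^Te^{-i(\alpha_\sigma(t)-T\chi)},\qquad 0\le t\le\pi .
\]
By \eqref{chi}, $0\le T\chi<\sigma\pi$, so $-\sigma\pi/2<\alpha_\sigma(t)-T\chi\le\alpha_\sigma(t)$. Hence there is $s\in(0,t]$ with
\[
\alpha_\sigma(s)=\alpha_\sigma(t)-T\chi,\qquad\phi(t)^T|w|^T\le K\sin^\sigma(s/2).
\]
If $t=\pi$, then $w=1$ and $K\ge\Lambda^T$, contrary to the hypothesis. Let $t<\pi$. Since $t-s=2T\chi/(2-\sigma)$, the concavity of $\log\sin$ gives
\[
\sigma\log\sin\frac s2\le\sigma\log\sin\frac t2-TB\chi,\qquad B=\frac{\sigma\cot(t/2)}{2-\sigma}>0 .
\]
By Lemma \ref{l3}(c) and \eqref{chi},
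\[
\log K-T\log\Lambda\ \ge\ T\big(B\chi-\sqrt{2\kappa\chi}\big)\ \ge\ -\frac{T\kappa}{2B}\ \ge\ -\frac{2-\sigma}{4L}.
\]
The last step uses $\kappa\le d\cot(t/2)/L$, from Lemma \ref{l3}(b). This again contradicts the hypothesis.

(b) Put $\varepsilon=1/(N-1)$, $d'=\sigma'/(2T)$, $L'=N-2d'$ and $\Lambda'=\Lambda_N(d')$. Then $1/L'<\varepsilon$. Take any admissible control and apply Lemmas \ref{l4}, \ref{l2}(b) and \ref{l3}(c) with the parameter $d'$. They give an uncovered multiplier $\mu=\lambda^Te^{-i\alpha_{\sigma'}(t)}$ with
\[
0<\lambda\le\Lambda'\Big(\sin^2\frac t2+\varepsilon^2\cos^2\frac t2\Big)^{d'} .
\]
Define $s$ by $\pi-s=(1-\varepsilon)(\pi-t)$, so that $\alpha_{\sigma'}(t)=\alpha_\sigma(s)$. The ratio $\sin((1-\varepsilon)y)/\sin y$ increases on $(0,\pi/2]$. Taking $y=(\pi-t)/2$, we get $\cos(s/2)\le\cos(\pi\varepsilon/2)\cos(t/2)$. Since $\sin(\pi\varepsilon/2)\ge\varepsilon$,
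\[
\sin^2\frac s2\ge\sin^2\frac t2+\varepsilon^2\cos^2\frac t2 .
\]
Therefore $\lambda^T\le(\Lambda')^T\sin^{\sigma'}(s/2)\le(\Lambda')^T\sin^\sigma(s/2)$, that is, $\mu\in M_\sigma((\Lambda')^T)$.

(c) Apply Lemma \ref{l3}(d) to both bounds, and note that $d'-d=O(1/N)$.
\end{proof}

In particular, for $T\ge2$ the supremum of the radii of the discs $|\mu+R|\le R$ that can be covered is asymptotic to
\[
\frac N{2\pi}\left(\frac{\Gamma(\frac12-\frac1{2T})^2}{\pi}\right)^T .
\]
By \eqref{gain}, this is asymptotically $\sec^{2T}(\pi/(2T))$ times the radius stated for the nonlinear design. For $T=2$ the factor is $4$.

\section{Examples}

Our values below come from the closed formulas. The values used for comparison are quoted from \cite{DFS}.

\medskip
Example 1. For $N=1$ we get $\gamma^*=1/(T-1)$ and $\mu_{1,T}=(T/(T-2))^T$. This is the known limit of Morg\"ul's scheme.

\medskip
Example 2. Let $N=2$ and $T=3$. Then $c_1=2\sqrt2/5$ and $c_2=1/5$, and the closed system is
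\[
x_{n+1}=(1-\gamma)f(x_n)+\gamma\,\frac{2\sqrt2\,x_{n-2}+x_{n-5}}{2\sqrt2+1},\qquad\gamma<\frac{2\sqrt2+1}5 .
\]
The threshold is $\mu_{2,3}=99+70\sqrt2\approx198$. The best value tabulated in \cite{DFS} is $101.640$.

For $N=2$ and $T=4$ we obtain
\[
x_{n+1}=(1-\gamma)f(x_n)+\gamma\,\frac{3x_{n-3}+x_{n-7}}4,\qquad\gamma<\frac47 .
\]
Here $\mu_{2,4}=81$, against $50.157$ in \cite{DFS}.

\medskip
Example 3. For $N=2$ and general $T$,
\[
\mu_{2,T}=\cot^{2T}\frac{\pi(T-2)}{4(T-1)}\longrightarrow e^\pi\qquad(T\to\infty).
\]
A range close to $e^\pi$ for large $T$ was observed numerically in \cite{DFS} for one family of controls. Theorem \ref{th1} shows that $e^\pi$ is the exact limit of the optimal range over all admissible controls of depth two.

\medskip
Example 4. For $T=3$ we have $\mu_{3,3}=(3/7)^3\cot^6(\pi/14)\approx557$. So the interval $[-500,1)$ can be covered with depth three and with no smaller depth. By \eqref{asym}, $\mu_{N,3}/N^2$ tends to $\Gamma(1/6)^6/\pi^5\approx97.2$.

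\section{Conclusion}

For real multipliers, the problem of least depth posed in \cite{DSSF} now has an exact answer for every cycle length. Depth one suffices for $T\le2$. For $T\ge3$ the threshold is \eqref{main}, and the coefficients are given by \eqref{design} and \eqref{cj}. Fixing a nonlinear design first and then adding a semilinear part cannot reach this threshold. The optimal scheme evaluates the map once per step and uses all of its memory to average past states.

For discs and the regions $M_\sigma(K)$, the same construction is asymptotically optimal, but we have not found the exact optimum for finite $N$. The upper bounds rely on the condition $a_j\ge0$, which is part of the definition of admissibility. All the results concern the set of multipliers for which a cycle is locally stable. The rate of convergence and the size of the basin of attraction are separate criteria, and other coefficients may be better for them.

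\begin{thebibliography}{99}

\bibitem{OGY} E. Ott, C. Grebogi, J. A. Yorke, Controlling chaos, Phys. Rev. Lett. 64 (1990), 1196--1199.

\bibitem{Py} K. Pyragas, Continuous control of chaos by self-controlling feedback, Phys. Lett. A 170 (1992), 421--428.

\bibitem{VL} M. de Sousa Vieira, A. J. Lichtenberg, Controlling chaos using nonlinear feedback with delay, Phys. Rev. E 54 (1996), 1200--1207.

\bibitem{DHKKS} D. Dmitrishin, P. Hagelstein, A. Khamitova, A. Korenovskyi, A. Stokolos, Fej\'er polynomials and control of nonlinear discrete systems, arXiv:1804.04537.

\bibitem{Su} T. J. Suffridge, On univalent polynomials, J. London Math. Soc. 44 (1969), 496--504.

\bibitem{DST} D. Dmitrishin, A. Stokolos, M. Tohaneanu, Search for cycles in non-linear autonomous discrete dynamical system, arXiv:1805.00554.

\bibitem{DSST} D. Dmitrishin, A. Smorodin, A. Stokolos, M. Tohaneanu, Symmetrization of Suffridge polynomials and approximation of $T$-symmetric Koebe functions, J. Math. Anal. Appl. 503 (2021), 125350.

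\bibitem{Mo1} \"O. Morg\"ul, A new generalization of delayed feedback control, Int. J. Bifurcation Chaos 19 (2009), 365--377.

\bibitem{Mo2} \"O. Morg\"ul, Further stability results for a generalization of delayed feedback control, Nonlinear Dynam. 70 (2012), 1255--1262.

\bibitem{DSSF} D. Dmitrishin, A. Stokolos, I. Skrynnik, E. Franzheva, Generalization of nonlinear control for nonlinear discrete systems, arXiv:1709.10410.

\bibitem{DFS} D. Dmitrishin, E. Franzheva, A. Stokolos, Further finding results for cycles by semilinear control, arXiv:1710.00474.

\bibitem{DISS} D. Dmitrishin, I. E. Iacob, I. Skrinnik, A. Stokolos, Finding, stabilizing, and verifying cycles of nonlinear dynamical systems, arXiv:1712.06035.

\bibitem{GR} I. S. Gradshteyn, I. M. Ryzhik, Table of Integrals, Series, and Products, 7th ed., Academic Press, 2007.

\bibitem{Bl} I. V. Blagouchine, Rediscovery of Malmsten's integrals, their evaluation by contour integration methods and some related results, Ramanujan J. 35 (2014), 21--110.

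\end{thebibliography}

\end{document}
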